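\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{K3 surfaces with automorphisms of 2-power order:\\ a short proof of Sch\"utt's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sch\"utt classified the complex K3 surfaces with an automorphism which is trivial on the N\'eron-Severi group and whose order is a power of 2 equal to the rank of the transcendental lattice. We give a short proof, including the equations and the statement on general members. It uses no fixed loci, no classification of 2-elementary lattices and no Torelli theorem.
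\end{abstract}

\section{Introduction}
\label{s:intro}

The subject of this note is a complex algebraic K3 surface $X$ with an automorphism $\eta$ of order $m>1$ which fixes every class in the N\'eron-Severi group $\NS(X)$. We take $\eta$ to be \emph{non-symplectic}, in the sense that it multiplies the holomorphic 2-form $\omega$ by a primitive $m$-th root of unity $\zeta$. When $m$ is a power of 2, work of Vorontsov and Kond\=o \cite{Ko} shows that the transcendental lattice $T(X)$ has rank at least $m$. Sch\"utt \cite[Theorem~1]{S} settled the case of equality. Our aim is a simpler proof of his result.

\begin{Theorem}[Sch\"utt]\label{thm}
Let $m\geq 2$ be a power of $2$. Suppose that a K3 surface $X$ with $\rank T(X)=m$ carries a non-symplectic automorphism $\eta$ of order $m$ which is the identity on $\NS(X)$. Then $X$ and its lattices are given, up to isomorphism, by one of the following rows, with $\lambda\in\C$:
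\[
\begin{array}{c|c|c|c|c}
\hline
& m & \NS(X) & \text{equation} & T(X)\\
\hline\hline
{\rm (a)} & 2 & U+E_8^2+A_1^2 & y^2=x^3-3t^4x+t^5+t^7 & \langle 2\rangle^2\\
{\rm (b)} & 4 & U+E_8^2 & y^2=x^3-3\lambda t^4x+t^5+t^7 & U^2\\
{\rm (c)} & 4 & U+D_8+E_8 & y^2=x^3+tx^2+\lambda t^4x+t^7 & U+U(2)\\
{\rm (d)} & 8 & U+D_4+E_8 & y^2=x^3+\lambda tx^2+t^2x+t^7 & U^2+D_4\\
{\rm (e)} & 16 & U+D_4 & y^2=x^3+\lambda tx^2+t^2x+t^{11} & U^2+D_4+E_8\\
\hline
\end{array}
\]
Conversely, for general $\lambda$ each equation defines a K3 surface with the lattices shown, so that $\rank T(X)=m$. An automorphism as above is then
\begin{equation}\label{eq:eta}
(x,y,t)\mapsto(\zeta^2x,\ \zeta^3y,\ \zeta^2t).
\end{equation}
\end{Theorem}

We write $U$ for the hyperbolic plane, $U(2)$ for the same group with the form doubled, and $\langle 2\rangle$ for $\Z$ with the form $2xy$. Root lattices are negative definite. As in \cite{S}, a general $\lambda$ is one outside a countable set.

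The proof rests on two observations. First, $1-\eta^*$ has determinant 4 on $T(X)$ and maps the dual lattice into $T(X)$. It follows that each of $\NS(X)$ and $T(X)$ is either unimodular or the even part of an odd unimodular lattice. This gives exactly the five pairs of lattices in the table, with no other candidates to exclude (sections \ref{s:disc}, \ref{s:four}). Secondly, in rows (c)--(e) a single fibre component forces $\eta$ to have the form \eqref{eq:eta}. The equations can then be read off (sections \ref{s:two}, \ref{s:star}). The converse is proved in section \ref{s:general}.

\section{Preliminaries}

After a review of earlier work, this section determines the lattices and collects the standard facts on elliptic surfaces that we need. Until section \ref{s:general}, the pair $(X,\eta)$ satisfies the hypotheses of Theorem~\ref{thm}. Throughout, $n=m/2$.

\subsection{The classification of Sch\"utt and related work}

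The proof in \cite{S} starts from the theorems of Vorontsov and Kond\=o. Nikulin's classification of 2-elementary lattices \cite{N} then yields sixteen non-unimodular candidates for $\NS(X)$. Twelve of these are excluded by a case analysis which involves elliptic fibrations with and without section, Nikulin's description of the fixed curve of $\eta^n$, and the Hurwitz formula.

Taki \cite{T} studied 2-power orders for all ranks of $T(X)$, and quotes \cite{S} for the cases considered here. Al Tabbaa, Sarti and Taki \cite{AST} treated order 16 by means of Lefschetz fixed point formulas. Brandhorst and Hofmann \cite{BH} classified all finite group actions on K3 surfaces up to deformation, using the Torelli theorem and a computer.

Several ingredients of our proof come from earlier papers. Lemma~\ref{lem:disc}(i) adapts an argument known for $\rank T(X)=\phi(m)$; see Oguiso--Zhang \cite[Lemma~1.3]{OZ} and Brandhorst \cite{B}. The integrality argument in Lemma~\ref{lem:disc}(ii) is Taki's \cite[Proposition~2.4]{T}. Lemma~\ref{lem:four} is the classical passage from $D_k$ to $\Z^k$. The fibrations and the use of semi-invariant Weierstrass coefficients follow \cite{Ko,OZ,S}. The specialisation to $\lambda=0$ in section \ref{s:general} is Sch\"utt's argument for rows (c)--(e); for row (b) we apply it to Kond\=o's surface with an automorphism of order 12. Our contribution is to combine these ideas so that the exclusion of cases, and the theory behind it, become unnecessary.

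\subsection{The discriminant group}
\label{s:disc}

Write $H=H^2(X,\Z)$, $N=\NS(X)$, $T=T(X)$ and $g=\eta^*$. The lattices $N$ and $T$ have signatures $(1,21-m)$ and $(2,m-2)$, so $m\leq 16$. They are orthogonal complements of each other in the even unimodular lattice $H$. Hence $|\det N|=|\det T|=[T^\vee:T]$, and for each $v$ in the dual lattice $T^\vee$ there is some $w\in N^\vee$ with $v+w\in H$.

We call a vector \emph{odd} if its square is an odd integer.

\begin{Lemma}\label{lem:disc}
{\rm (i)} The index $[T^\vee:T]$ divides $4$.

{\rm (ii)} If $T$ is not unimodular, then $T^\vee$ and $N^\vee$ contain odd vectors.
\end{Lemma}

\begin{proof}
(i) We have $g^n\omega=-\omega$. For $v\in T$, the class $v+g^nv$ is therefore orthogonal to $\omega$, so it lies in $N\cap T=0$. Thus $g^n=-1$ on $T$. As $z^n+1$ is irreducible and $T$ has rank $2n$, the characteristic polynomial of $g$ on $T$ is $(z^n+1)^2$. In particular $1-g$ has determinant $4$ on $T$.

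Let $v\in T^\vee$ and choose $w$ as above. Since $gw=w$, we have $(1-g)v=(1-g)(v+w)\in H$. Hence
\begin{equation}\label{eq:chain}
(1-g)\,T^\vee\subset T\subset T^\vee ,
\end{equation}
and the first group has index 4 in the last.

(ii) The number $v^2+w^2=(v+w)^2$ is an even integer, so it suffices to find an odd $v\in T^\vee$.

If $m=2$, then $T$ is an even positive definite binary lattice whose determinant divides 4. By reduction of binary forms, $T=\langle 2\rangle^2$. The vector $(\frac12,\frac12)$ is odd.

If $m\geq 4$, put $j=g^{m/4}$, so that $j^2=-1$ on $T$. For $v\in T^\vee$ we have $v\cdot jv=jv\cdot j^2v=-jv\cdot v$, so $v\cdot jv=0$. Moreover $(1-j)v\in T$ by \eqref{eq:chain}. Therefore
\[
v^2=v\cdot(1-j)v\in\Z .
\]
If all these squares were even, the form on $T^\vee$ would be integral. That would give $T^\vee\subset T^{\vee\vee}=T$, contrary to the assumption.
\end{proof}

\subsection{Lattices of determinant four}
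\label{s:four}

The only classification of indefinite lattices that we use is the following.

\begin{Theorem}[{\cite[Ch.~V, \S2]{Se}}]\label{thm:uni}
An indefinite unimodular lattice is determined by its signature $(p,q)$ and by whether it is even. If it is even, then $p\equiv q \pmod 8$.
\end{Theorem}

\begin{Lemma}\label{lem:four}
For each indefinite signature there is, up to isometry, at most one even lattice $L$ with $|\det L|\leq 4$ whose dual contains an odd vector.
\end{Lemma}

\begin{proof}
Let $v\in L^\vee$ be odd. The lattice $M=L+\Z v$ is integral and not even, so $M\neq L$. From $[M:L]^2\,|\det M|=|\det L|\leq 4$ we see that $M$ is unimodular and $[M:L]=2$. Hence $L$ is the set of vectors of even square in $M$, and $M$ is unique by Theorem~\ref{thm:uni}.
\end{proof}

\begin{Proposition}\label{prop}
The triple $(m,N,T)$ appears in the table of Theorem~\ref{thm}.
\end{Proposition}

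\begin{proof}
If $T$ is unimodular, then Theorem~\ref{thm:uni} gives $m\equiv 4\pmod 8$. So $m=4$, and the same theorem gives the lattices of row (b).

Otherwise Lemmas \ref{lem:disc} and \ref{lem:four} leave at most one possibility for $N$ and for $T$ for each $m$. (The definite lattice $T$ for $m=2$ was found above.) The lattices in rows (a), (c), (d), (e) have the required signatures and determinant $\pm4$. Their duals contain odd vectors: take $(\frac12,\frac12)$ for $A_1^2$ and $U(2)$, and a unit vector for $D_k\subset\Z^k$.
\end{proof}

\subsection{Elliptic fibrations}
\label{s:ell}

The next lemma is well known (cf.\ \cite[\S2]{Ko}). We include the proof.

\begin{Lemma}\label{lem:fib}
If $\NS(X)=U+R$ with a root lattice $R$, then $X$ has an elliptic fibration with a section $O$ whose reducible fibres correspond to the irreducible summands of $R$.
\end{Lemma}

\begin{proof}
Up to an isometry of $\NS(X)$, any primitive isotropic class is the fibre class $F$ of a genus one fibration \cite[Ch.~2, \S3 and Ch.~8, \S2]{H}. So we may assume $F\in U$. Then $U$ contains a class $D$ with $D^2=-2$ and $D\cdot F=1$. It is effective by Riemann-Roch, and one of its components is a section $O$.

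The orthogonal complement of $F$ and $O$ is isometric to $F^\perp/\Z F\cong R$, so it is generated by roots. Each root is effective up to sign, and is then a sum of fibre components disjoint from $O$. Thus these components span the complement.
\end{proof}

We use the following standard facts; see \cite{M}, \cite[Ch.~5, 6]{SS} and \cite{Ta}. The elliptic K3 surfaces with section are the minimal resolutions of the everywhere minimal Weierstrass models
\begin{equation}\label{eq:W}
y^2=x^3+A(t)\,x+B(t),\qquad A=\sum_{i=0}^{8}a_it^i,\quad B=\sum_{i=0}^{12}b_it^i,
\end{equation}
with $\Delta=4A^3+27B^2\neq0$. Minimality at $\infty$ means that $\deg A>4$ or $\deg B>6$. One can take $\omega=dx\wedge dt/y$.

\begin{itemize}
\item[(F1)] A fibre is reducible exactly when it contains a singular point of the Weierstrass surface. This does not happen at a simple zero of $\Delta$.
\item[(F2)] The fibre at $0$ has type $II^*$ (lattice $E_8$) exactly when $t^4\mid A$ and $\ord_0B=5$. At $\infty$ the condition is $\deg A\leq4$ and $\deg B=7$.
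\item[(F3)] The fibre at $0$ has type $I_k^*$ (lattice $D_{k+4}$) exactly when $t^2\mid A$, $t^3\mid B$, $(a_2,b_3)\neq(0,0)$ and $\ord_0\Delta=k+6$. In this case, $k=0$ if and only if $P(z)=z^3+a_2z+b_3$ has distinct roots. Each simple root of $P$ is the constant value of $x/t$ on a fibre component of multiplicity one.
\item[(F4)] The quotient of $\NS(X)$ by the span of $O$ and the fibre components is the group of sections. Its torsion subgroup embeds into the group of smooth points of any fibre. For the types $II$ and $II^*$, the latter group is $(\C,+)$.
\end{itemize}

\section{The classification result}
\label{s:proof}

By Proposition~\ref{prop}, the lattices of $X$ belong to one of the rows (a)--(e). We have to derive the equation in that row. Fix the fibration of Lemma~\ref{lem:fib}.

Since $\eta$ is trivial on $\NS(X)$, it preserves the fibration and every smooth rational curve. In particular it preserves $O$ and each component of each reducible fibre. In rows (a) and (b), place the two $II^*$ fibres at $0$ and $\infty$. In rows (c)--(e), place the $I_k^*$ fibre at $0$. In (c) and (d), place the $II^*$ fibre at $\infty$. In (e), take for $\infty$ a second fixed point of $\eta$ on the base, which exists because $\eta$ has finite order.

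Now $\eta$ acts on the base by $t\mapsto\tau t$ with $\tau\in\C^*$. As it preserves $O$, it has the form
\[
(x,y,t)\mapsto(u^2x,\ u^3y,\ \tau t)
\]
with $u\in\C(t)^*$. By minimality of \eqref{eq:W}, $u$ has no finite zeros or poles, so it is constant. The action on the equation and on $\omega$ gives
\begin{equation}\label{eq:inv}
A(\tau t)=u^4A(t),\qquad B(\tau t)=u^6B(t),\qquad \tau=\zeta u .
\end{equation}

\subsection{Proof for $m=2$ and in the unimodular case}
\label{s:two}

In rows (a) and (b), fact (F2) and a rescaling of $x,y,t$ give
\[
y^2=x^3-3\lambda t^4x+t^5+\mu t^6+t^7 .
\]
Let $m=4$. If $\mu\neq0$, then $\tau^5=\tau^6=u^6$ by \eqref{eq:inv}. Hence $\tau=1$ and $\zeta^6=1$, which is false. So $\mu=0$, and we have equation (b).

Let $m=2$. Over $t\neq0,\infty$, replace $x,y$ by $t^2x,t^3y$ to obtain
\[
y^2=x^3-3\lambda x+\mu+t+t^{-1}.
\]
This surface can be singular only over $t=\pm1$, and it is singular there exactly when
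\begin{equation}\label{eq:pm}
(\mu\pm2)^2=4\lambda^3 .
\end{equation}
The summand $A_1^2$ requires two reducible fibres besides those at $0$ and $\infty$. By (F1), equation \eqref{eq:pm} holds for both signs, so $\mu=0$ and $\lambda^3=1$. Replacing $x$ by $x/\lambda$ gives equation (a).

\subsection{Proof in the non-unimodular cases $m=4,8,16$}
\label{s:star}

The roots of the cubic $P$ in (F3) have sum zero and do not all vanish. Hence $P$ has a non-zero simple root. The function $x/t$ takes this value on a fibre component, which $\eta$ preserves. Since $\eta$ multiplies $x/t$ by $u^2/\tau$, we get $\tau=u^2$. By \eqref{eq:inv}, $u=\zeta$ and $\tau=\zeta^2$. Thus $\eta$ is the map \eqref{eq:eta}, and $\tau$ has order $n$.

By \eqref{eq:inv} again, the exponents in $A$ are $\equiv2$ and those in $B$ are $\equiv 3$ modulo $n$. The conditions on $A$ and $B$ in section \ref{s:ell} leave only
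\begin{align*}
y^2&=t^3P(x/t)+a_4t^4x+b_5t^5+c\,t^7 && (m=4),\\
y^2&=t^3P(x/t)+c\,t^{n+3} && (m=8,16).
\end{align*}
Here $c\neq0$ by minimality at $\infty$.

For $m=8,16$ the fibre at $0$ has type $I_0^*$, so $P$ has distinct roots. Translating $x$ by a multiple of $t$, we move one of them to zero:
\[
y^2=x^3+p\,tx^2+q\,t^2x+c\,t^{n+3},\qquad q\neq0 .
\]
Rescaling to $q=c=1$ gives equations (d) and (e).

For $m=4$ the fibre at $0$ has type $I_4^*$, so $P$ has a double root. We move it to zero in the same way:
\[
y^2=x^3+p\,tx^2+q\,t^4x+r\,t^5+c\,t^7,\qquad p\neq0 .
\]
Then $\Delta\equiv4p^3r\,t^8 \pmod{t^{10}}$, and $\ord_0\Delta=10$ forces $r=0$. Rescaling to $p=c=1$ gives equation (c).

\subsection{Proof for the general members}
\label{s:general}

It remains to prove the converse. Fix a row, and let $L$ be the lattice in its $\NS(X)$ column. Let $\Lambda\subset\C$ be defined by $\lambda^3\neq1$ in row (b) and by $\lambda^2\neq3,4$ in rows (c)--(e). Note that $0\in\Lambda$.

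\emph{Reducible fibres.} Equation (a) has $\Delta=27t^{10}(t^2-1)^2$, with fibres of type $I_2$ at $t=\pm1$. For $\lambda\in\Lambda$, the other Weierstrass surfaces are smooth over $t\neq0,\infty$. In row (b) this follows from \eqref{eq:pm}. In rows (c)--(e) we have
\[
\Delta=t^{e}\,\bigl(27\,t^{2n}+(4\lambda^3-18\lambda)\,t^n+4-\lambda^2\bigr),\qquad e=10,6,6 \text{ respectively}.
\]
The second factor is a quadratic in $t^n$ with discriminant $16(\lambda^2-3)^3$ and non-zero constant term, so its zeros are simple.

The fibres at $0$ and $\infty$ are given by (F2) and (F3), except for the fibre at $\infty$ in row (e), which has type $II$. So each equation defines a K3 surface $X_\lambda$ on which $O$ and the fibre components span $L$. In particular the Picard number satisfies $\rho(X_\lambda)\geq22-m$.

\emph{Picard number.} In row (a), equality holds because $\rho\leq20$. In the other rows, $X_0$ has the following automorphism, where $\xi$ is a root of unity:
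\[
\begin{array}{c|c|c|c}
\hline
\text{row} & \text{order of }\xi & \text{image of }(x,y,t) & \text{factor on }\omega\\
\hline\hline
{\rm (b)} & 12 & (\xi^2x,\ \xi^3y,\ -t) & \xi^5\\
{\rm (c)} & 8 & (\xi^2x,\ \xi^3y,\ \xi^2t) & \xi\\
{\rm (d),(e)} & 2m & (\xi^2x,\ \xi^3y,\ -\xi^2t) & -\xi\\
\hline
\end{array}
\]
Each factor has degree $m$ over $\Q$ and is an eigenvalue of an isometry of $T(X_0)$. Hence $\rank T(X_0)\geq m$, and so $\rho(X_0)=22-m$.

Over $\Lambda$ the Weierstrass surfaces have rational double points of constant type, so their resolutions $X_\lambda$ form a smooth family. On the universal cover of $\Lambda$, each of the countably many integral cohomology classes is orthogonal to $\omega$ either everywhere or on a discrete set. Thus $\rho$ takes its minimum outside a countable set, and $\rho(X_\lambda)=22-m$ for general $\lambda$.

For such $\lambda$, and in row (a), the group $\NS(X_\lambda)/L$ is finite. It vanishes by (F4), applied at $\infty$.

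\emph{The automorphism.} In each equation, all monomials on the right have total degree $\equiv3$ modulo $n$. Hence \eqref{eq:eta} is an automorphism of order $m$, and it multiplies $\omega$ by $\zeta$. It preserves $O$ and each reducible fibre, so it acts on $L$ through symmetries of the Dynkin diagrams.

The diagrams $A_1$ and $E_8$ have no symmetries. The three ends of $D_4$ are distinguished by the invariant function $x/t$, by (F3). A symmetry of $D_8$ can only exchange the two far components of the $I_4^*$ fibre. Substituting $x=t^3z$ and $y=t^4v$ in (c) gives
\[
tv^2=t^2z^3+z^2+\lambda z+1 ,
\]
and these components are the two lines $t=z^2+\lambda z+1=0$. They are distinguished by the invariant function $z=x/t^3$.

So \eqref{eq:eta} acts trivially on $\NS(X_\lambda)=L$. Proposition~\ref{prop} now identifies $T(X_\lambda)$, and Theorem~\ref{thm} is proved. \qed

\end{document}
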